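\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\evensidemargin\oddsidemargin

\newtheorem{PROP}{Proposition}
\newtheorem{LEM}{Lemma}
\newtheorem*{THE}{Theorem}
\theoremstyle{remark}
\newtheorem{REMS}{Remark}
\numberwithin{equation}{section}

\def\EE{{\mathbb{E}}}
\def\pb{{\mathbb{P}}}
\def\rl{{\mathbb{R}}}
\def\e{\varepsilon}
\def\Un{{\bf 1}}

\begin{document}

\title[Unimodality of sums of MSU variables]{Unimodality of sums of multiplicatively strongly unimodal variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every linear combination of independent positive random variables with log-concave logarithms is unimodal. Terms of the same sign may also interact through convex potentials. This extends Yamazato's theorem on self-decomposable laws beyond infinite divisibility. We show that the open problem of the star unimodality of multivariate self-decomposable laws is equivalent to the same question with vector coefficients, and we answer the latter for $d+1$ terms in $\rl^d.$ The multivariate problem is left open in general.
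\end{abstract}

\maketitle

\section{Introduction and statement of the result}

A law on the line is unimodal if, apart from a possible atom at some point $a,$ it has a density which is non-decreasing before $a$ and non-increasing after $a.$ Following Olshen and Savage \cite{OS}, a random vector $X$ in $\rl^d$ is called star unimodal with centre $a$ if
\begin{equation}
\label{Star}
\EE[h(a+\lambda(X-a))]\;\le\;\lambda^{-d}\,\EE[h(X)]
\end{equation}
for all $\lambda\in(0,1]$ and all bounded continuous $h\ge 0.$ For $d=1$ this is the usual notion. For a continuous density, it means that the density does not increase along the half-lines issued from $a.$ We refer to Chapters 1 to 3 in \cite{DJ} for these facts.

It has been known since Chung \cite{C} that independent addition may destroy unimodality. Outside the symmetric case, two classical results guarantee that it does not. Ibragimov \cite{I} showed that one can always add a variable with a log-concave density. Yamazato \cite{Y}, after the one-sided case had been solved by Wolfe \cite{W1}, showed that the self-decomposable laws, which form a convolution semigroup, are all unimodal. In $\rl^d,$ star unimodality holds for symmetric stable laws by Kanter \cite{K} and for symmetric self-decomposable laws by Wolfe \cite{W2}. Whether symmetry can be dropped for $d\ge 2$ is an open problem, even for stable laws.

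Ibragimov's theorem has a multiplicative counterpart. In this paper, a positive random variable $Y$ is called multiplicatively strongly unimodal (MSU) if $\log Y$ has a log-concave density. Cuculescu and Theodorescu \cite{CT} proved that the product of such a variable with an independent unimodal one is unimodal. Letemplier and Simon \cite{LS} obtained the unimodality of stable hitting times by splitting off MSU factors, which are powers of Gamma variables. We ask whether these building blocks can be added as well as multiplied. The MSU property itself is lost under addition, and even under translation - see Section 2.2 in \cite{BB}.

We allow for some dependence. Let us say that $(Y_1,\dots,Y_n)$ is a {\em gradient vector} if its coordinates are positive and $(\log Y_1,\dots,\log Y_n)$ has a density $e^{-H}$ with
\begin{equation}
\label{Grad}
H(y)\;=\;\sum_{i}U_i(y_i)\;+\;\sum_{i<j}V_{ij}(y_i-y_j),
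\end{equation}
where the potentials $U_i,V_{ij}:\rl\to(-\infty,+\infty]$ are convex and lower semicontinuous. Independent MSU variables correspond to $V_{ij}=0.$ Our result is the following.

\begin{THE}
{\em (a)} Every real linear combination of independent MSU variables is unimodal. More generally, if $(Y_i)$ and $(Y_j')$ are two independent gradient vectors and $c_i,c_j'\ge 0,$ then $\sum c_iY_i-\sum c_j'Y_j'$ is unimodal.

{\em (b)} If $Y_0,\dots,Y_d$ are independent MSU variables and $v_0,\dots,v_d\in\rl^d,$ then $\sum Y_iv_i$ is star unimodal.
\end{THE}

For independent terms, Part (a) follows from \cite{I} if all terms but one are log-concave, and from \cite{I,Y} if each term is log-concave or self-decomposable. This covers the hyperbolically completely monotone densities of \cite{B1}. Bondesson's theorem on products of generalized Gamma convolutions \cite{B2} gives some dependent examples. These results leave out a sum as simple as $c_1W_1^2+c_2W_2^2+c_3W_3^2$ with independent $W_i$ uniform on $(0,1),$ whose terms are neither log-concave nor infinitely divisible. In the other direction, Part (a) contains Yamazato's theorem as a limiting case.

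We do not know of a printed formulation of the question answered in (a), but it is part of the multivariate problem mentioned above. Indeed, Proposition \ref{Equiv} below shows that all self-decomposable laws in all dimensions are star unimodal if and only if all sums $Y_1v_1+\cdots+Y_nv_n$ with independent MSU variables $Y_i$ and $v_i\in\rl^d$ are. The Theorem settles the two extreme cases $d=1$ and $n\le d+1.$ We have not been able to settle the remaining ones. Since positive $\alpha$-stable variables are MSU for $\alpha\le 1/2$ by \cite{TS}, Part (b) shows in particular that a stable law on $\rl^d$ of index $\alpha\le 1/2$ is star unimodal whenever its spectral measure is carried by $d+1$ points. Other indices are discussed in the final remark (c).

The proof has three parts. For positive coefficients we differentiate the law of the sum along dilations, and we determine the sign of each resulting term by an induction on the number of variables. Coefficients of both signs are then handled with Yamazato's convolution argument. In higher dimension we compare the density at its maximum and at another point through a monotone transport. The link with self-decomposability is established in section 2.4.

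\section{Proof of the Theorem}

\subsection{The one-sided case}

We start with two reductions which are used throughout. Call a smooth function on $\rl$ {\em tame} if this function and each of its derivatives grow at most exponentially. Call a gradient vector {\em regular} if its potentials are tame and $\inf U_i''>0$ for every $i.$ The density
$$w(x)\;=\;\frac{e^{-H(\log x_1,\dots,\log x_n)}}{x_1\cdots x_n}$$
of a regular vector is positive on $(0,+\infty)^n.$ Extended by zero, it belongs to the Schwartz space of $\rl^n,$ because $e^{-H}$ has Gaussian decay. The same is true of $\chi(x_i)w(x)$ if $\chi\circ\exp$ is tame. This justifies the differentiations under the integral sign and the integrations by parts in sections 2.1 and 2.2.

\begin{LEM}
\label{Red}
{\em (i)} Star unimodality is preserved under convergence in law.

{\em (ii)} Every gradient vector is a limit in law of regular ones, which can be taken with $V_{ij}=0$ if the coordinates are independent MSU variables.
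\end{LEM}

\begin{proof}
(i) Let $X_k\to X$ in law, where $X_k$ has centre $a_k.$ Choose a ball $K$ with $\pb[X_k\in K]>2/3$ for all $k,$ and set $\lambda=2^{-1/d}.$ By (\ref{Star}), which extends to Borel functions, $X_k$ falls in $a_k+\lambda(K-a_k)$ with probability greater than $1/3.$ This set must then meet $K,$ so that $(a_k)$ is bounded. We pass to the limit in (\ref{Star}) along a subsequence.

(ii) By monotone convergence, we may first add $\e y^2$ to each $U_i$ and normalize. Keeping these quadratic terms fixed, replace each original potential $U$ by
$$y\;\mapsto\;\inf_z\,\{U(z)+k\vert y-z\vert\}.$$
For $k$ large this function is convex and Lipschitz, and it increases to $U$ as $k\to\infty.$ The densities converge by dominated convergence. Finally, mollification approximates a convex Lipschitz function uniformly by tame convex functions.
\end{proof}

Multiplying the coordinates by positive constants preserves regularity, and zero coefficients are limits of positive ones. Hence it is enough to prove (a) for regular vectors and with all coefficients equal to one.

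Let $(Y_1,\dots,Y_n)$ be regular and let $f$ be the density of $S=Y_1+\cdots+Y_n,$ which is smooth on $\rl$ and positive on $(0,+\infty).$ For $\chi$ such that $\chi\circ\exp$ is tame, set
$$f_{i,\chi}(x)\;=\;f(x)\,\EE[\chi(Y_i)\,\vert\, S=x].$$
The two assertions of the next proposition are proved together.

\begin{PROP}
\label{Main}
Suppose that $x>0$ and $f'(x)=0.$ Then

{\em (i)} $f''(x)<0;$

{\em (ii)} $f_{i,\chi}'(x)\ge 0$ for every $i$ if $\chi'\ge 0,$ and the inequality is strict if $\chi'>0.$
\end{PROP}

\begin{proof}
We first show that (ii) implies (i) for any given $n.$ Let $h$ be a test function. Integrating by parts in the variables $y_i=\log Y_i$ gives
$$\EE[Sh'(S)]\;=\;\EE\Big[h(S)\sum_i\partial_iH(y)\Big]\;=\;\sum_i\EE[h(S)\,U_i'(\log Y_i)],$$
because the terms $V_{ij}'$ cancel in pairs. With $\chi_i=U_i'\circ\log$ this reads
\begin{equation}
\label{Euler}
-(xf(x))'\;=\;\sum_i f_{i,\chi_i}(x),\qquad x>0.
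\end{equation}
Differentiating at a zero of $f'$ yields $-xf''(x)=\sum f_{i,\chi_i}'(x).$ This is positive by (ii), since $\chi_i'>0.$

We now prove (ii) by induction. If $n=1,$ then $f_{1,\chi}'(x)=\chi'(x)f(x)$ and we are done. Suppose that $n\ge 2$ and that both assertions hold for all regular vectors of length $n-1.$ After relabelling, we may take $i=n.$ Let $G(t,s)$ be the density of $(Y_n,\,Y_1+\cdots+Y_{n-1})$ and set $\varphi(t)=\partial_sG(t,x-t).$ Then
\begin{equation}
\label{Phi}
0\;=\;f'(x)\;=\;\int_0^x\varphi(t)\,dt\qquad\mbox{and}\qquad f_{n,\chi}'(x)\;=\;\int_0^x\chi(t)\varphi(t)\,dt.
\end{equation}
We claim that
\begin{equation}
\label{Claim}
\varphi'(t)>0\quad\mbox{at every zero $t\in(0,x)$ of $\varphi.$}
\end{equation}

Fix such a $t.$ Given $Y_n=t,$ the vector $(Y_1,\dots,Y_{n-1})$ is regular, with the same $V_{jk}$ and with $U_j$ replaced by $U_j+V_{jn}(\cdot-\log t)$ up to normalization. The density of its sum is proportional to $G(t,\cdot),$ and $s=x-t$ is a critical point of this density. By the induction hypothesis (i), we have $\partial_s^2G(t,s)<0.$ Next, (\ref{Grad}) gives
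$$t\,\partial_t\log w(x_1,\dots,x_{n-1},t)\;=\;-1-U_n'(\log t)\;+\;\sum_{j<n}V_{jn}'(\log x_j-\log t).$$
Consequently
$$t\,\partial_tG\;=\;-(1+U_n'(\log t))\,G\;+\;\sum_{j<n}G_j,$$
where $G_j(t,\cdot)$ is a positive multiple of the function $f_{j,\eta_j}$ attached to the conditioned vector and to $\eta_j=V_{jn}'(\log(\cdot)-\log t).$ Each $\eta_j$ is non-decreasing. By the induction hypothesis (ii) and since $\partial_sG(t,s)=0,$ we get $\partial_s\partial_tG(t,s)\ge 0.$ Therefore
$$\varphi'(t)\;=\;\partial_t\partial_sG(t,s)-\partial_s^2G(t,s)\;>\;0,$$
which is (\ref{Claim}).

By (\ref{Claim}) the function $\varphi$ has at most one zero in $(0,x),$ and by (\ref{Phi}) it has one, say $t_0.$ It is negative before $t_0$ and positive after $t_0.$ Assertion (ii) now follows from
$$f_{n,\chi}'(x)\;=\;\int_0^x(\chi(t)-\chi(t_0))\,\varphi(t)\,dt.$$
\end{proof}

By (i), the density $f$ has exactly one critical point in $(0,+\infty),$ so that $S$ is unimodal.

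\subsection{The two-sided case}

Let $\theta\ge 0.$ Adding $\theta e^y$ to every $U_i(y)$ and normalizing gives another regular vector, whose sum has a density proportional to $e^{-\theta x}f(x).$ Applying Proposition \ref{Main} (i) to this vector, we obtain
\begin{equation}
\label{Tilt}
(f'/f)'(x)\,<\,0\quad\mbox{for every $x>0$ such that $f'(x)\ge 0.$}
\end{equation}
In particular, for every $\theta\ge 0$ the function $f'/f-\theta$ has at most one zero, and it is positive before this zero and negative after it. The rest of the argument is the convolution lemma of Yamazato \cite{Y}, which we recall in our smooth setting.

Let $S$ and $S'$ be the sums of two independent regular vectors, with densities $f$ and $g.$ The density of $S-S'$ is $k(x)=\int f(x+t)g(t)\,dt.$ Fix $x\in\rl.$ On the interval $J=(\max(0,-x),+\infty),$ set
$$A(t)=\frac{f'(x+t)}{f(x+t)},\qquad B(t)=\frac{g'(t)}{g(t)},\qquad \pi(dt)=f(x+t)g(t)\,dt.$$
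Integrating by parts, we have
$$k'(x)\;=\;\int_JA\,d\pi\;=\;-\int_JB\,d\pi\qquad\mbox{and}\qquad k''(x)\;=\;-\int_JAB\,d\pi.$$
Suppose $k'(x)=0.$ Then $A$ vanishes at some $t_1\in J$ and $B$ vanishes at some $t_2\in J.$ The two functions play the same role, so we may assume $t_1\le t_2.$ Then $\theta=B(t_1)\ge 0,$ and both $A$ and $B-\theta$ are positive before $t_1$ and negative after $t_1.$ Hence
\begin{equation}
\label{Yam}
k''(x)\;=\;-\int_JA\,(B-\theta)\,d\pi\;<\;0.
\end{equation}
Thus $k$ has exactly one critical point. With Lemma \ref{Red}, this proves Part (a). \qed

\begin{REMS}
Exponential tilting does not change the conditional laws given $S.$ Hence Proposition \ref{Main} (ii) shows that, for a regular vector, the law of each $Y_i$ given $S=x$ increases stochastically with $x$ up to the mode of $S.$ Efron \cite{E} proved such a monotonicity on the whole line for independent log-concave terms.
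\end{REMS}

\subsection{The multidimensional case}

By Lemma \ref{Red}, we may assume that the $Y_i$ are regular and that any $d$ of the vectors $v_i$ are linearly independent. The linear relation between the $v_i$ then has no zero coefficient. Rescaling the $v_i$ and the $Y_i,$ we can write it as $\sum\e_iv_i=0$ with $\e_i=\pm1.$

Let $q_i$ be the density of $Y_i$ and $s_i=q_i'/q_i.$ The MSU property means that
\begin{equation}
\label{MSU}
y\,\mapsto\,ys_i(y)\quad\mbox{is non-increasing on $(0,+\infty).$}
\end{equation}
The density of $\sum Y_iv_i$ is a Schwartz function, and its value at $\sum x_iv_i$ is a constant multiple of
$$F(x)\;=\;\int_\rl\,\prod_{i=0}^dq_i(x_i+\e_it)\,dt.$$
Let $b\in\rl^{d+1}$ be a point where $F$ is maximal. It is enough to show that
\begin{equation}
\label{Goal}
\sum_i(x_i-b_i)\,\partial_iF(x)\;\le\;0,\qquad x\in\rl^{d+1}.
\end{equation}
If $F(x)=0,$ then $\nabla F(x)=0$ because $F\ge 0.$ We therefore fix $x$ such that $F(x)>0.$

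Consider the probability densities
$$p(t)\;=\;\frac{1}{F(b)}\prod_iq_i(b_i+\e_it)\qquad\mbox{and}\qquad \tilde p(t)\;=\;\frac{1}{F(x)}\prod_iq_i(x_i+\e_it).$$
They are positive exactly on two open intervals $I$ and $\tilde I.$ As in the classical argument of Henstock and Macbeath \cite{HM}, let $T:I\to\tilde I$ be the increasing diffeomorphism such that $\tilde p(T)T'=p.$ On $I,$ define
$$g_i(t)=b_i+\e_it,\qquad G_i(t)=x_i+\e_iT(t),\qquad \Phi_i=g_i-\frac{g_i^2}{G_i}$$
and
$$C_i(t)\;=\;\int_{\inf I}^t\e_is_i(g_i(r))\,p(r)\,dr.$$
The functions $g_i$ and $G_i$ are positive. By (\ref{MSU}), and for both values of $\e_i,$ the integrand of $C_i$ can only change sign from $+$ to $-.$ Its integral over $I$ is $\e_i\partial_iF(b)/F(b)=0.$ Moreover, these integrands add up to $p'.$ Hence
\begin{equation}
\label{Part}
C_i\;\ge\;0\qquad\mbox{and}\qquad\sum_iC_i\;=\;p.
\end{equation}

\begin{LEM}
\label{Cal}
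The function $R=\sum\e_i\Phi_iC_i-(T-t)\,\tilde p(T)$ satisfies
\begin{equation}
\label{Point}
\sum_i(x_i-b_i)\,s_i(G_i)\,p\;\le\;R'\qquad\mbox{on $I.$}
\end{equation}
Besides, at each end of $I$ it tends to zero along some sequence.
\end{LEM}

\begin{proof}
We have $x_i-b_i=(G_i-g_i)-\e_i(T-t)$ and $\sum\e_is_i(G_i)\,p=(\tilde p(T))'.$ By (\ref{MSU}),
$$(G_i-g_i)\,s_i(G_i)\;\le\;(G_i-g_i)\,\frac{g_is_i(g_i)}{G_i}\;=\;\Phi_i\,s_i(g_i).$$
So the left-hand side of (\ref{Point}) is at most
$$\sum_i\e_i\Phi_iC_i'\,-\,(T-t)(\tilde p(T))'\;=\;R'\,-\,\sum_i\e_i\Phi_i'C_i\,+\,\Big(1-\frac{1}{T'}\Big)p.$$
With $\rho_i=g_i/G_i,$ we compute
$$\e_i\Phi_i'\;=\;1-2\rho_i+\rho_i^2T'\;=\;1-\frac{1}{T'}+\frac{(1-\rho_iT')^2}{T'}\;\ge\;1-\frac{1}{T'},$$
and (\ref{Point}) follows from (\ref{Part}).

For the second assertion, let $u(t)=\int_{\inf I}^tp$ and $m=\min(u,1-u).$ By regularity, all real powers of $g_i$ and of $G_i$ are integrable with respect to $p(t)dt.$ Hence the integrals $\int_I p'^2/p$ and $\int_{\tilde I}\tilde p'^2/\tilde p$ are finite, and the function
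$$K\;=\;\vert T-t\vert+\sum_i\vert\Phi_i\vert$$
is square integrable with respect to $p(t)dt=du.$ The Cauchy-Schwarz inequality bounds $p^2$ and $\tilde p(T)^2$ by a constant times $m.$ Since $0\le C_i\le p,$ we see that $R^2$ is at most a constant times $mK^2.$ Thus $\int_0^1R^2\,du/m$ is finite. As $du/m$ has infinite mass near $0$ and near $1,$ the lower limit of $\vert R\vert$ is zero at both ends.
\end{proof}

The left-hand side of (\ref{Point}) is integrable on $I,$ with integral $\sum(x_i-b_i)\partial_iF(x)/F(x).$ Integrating (\ref{Point}) between the two sequences given by Lemma \ref{Cal} yields (\ref{Goal}). This proves Part (b). \qed

\subsection{The link with self-decomposability}

Let $\mathcal{C}_d$ be the weak closure of the set of laws of $v+\sum_{i\le n}Y_iv_i,$ where $n\ge 1,$ the $Y_i$ are independent MSU variables and $v,v_i\in\rl^d.$ This class is stable under convolution.

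\begin{PROP}
\label{Equiv}
The class $\mathcal{C}_d$ contains all self-decomposable laws on $\rl^d.$ Moreover, the following are equivalent.

{\em (A)} For every $d,$ all self-decomposable laws on $\rl^d$ are star unimodal.

{\em (B)} For every $d,$ all laws in $\mathcal{C}_d$ are star unimodal.
\end{PROP}

By Part (a) and Lemma \ref{Red}, all laws in $\mathcal{C}_1$ are unimodal. The first assertion therefore gives back Yamazato's theorem. The equivalence rests on the fact that MSU densities can be approximated by powers of self-decomposable densities.

\begin{LEM}
\label{Pow}
Let $\beta>0$ and $0<\delta<1<L.$ Let $N$ be a non-decreasing Lipschitz function on $[0,L]$ which vanishes on $[0,\delta],$ and set
\begin{equation}
\label{Q}
q(x)\;=\;x^\beta\exp\Big[-\int_0^xN(y)\,\frac{dy}{y}\Big]\,\Un_{(0,L)}(x).
\end{equation}
For $m$ large there are constant multiples $p_m$ of continuous and rapidly decreasing self-decomposable densities on $\rl,$ such that $p_m^m\to q$ in $L^1.$
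\end{LEM}

\begin{proof}
For $m$ large, the function $k_m=(1+(\beta-N)/m)\Un_{(0,L)}$ is non-negative and non-increasing on $(0,+\infty).$ Consider the positive self-decomposable law with no drift and L\'evy measure $k_m(x)dx/x.$ Since $k_m(0+)>1,$ its density $p_m$ is continuous on $\rl$ by Theorem 28.4 in \cite{S}. This density is unimodal and has moments of all orders, so it is rapidly decreasing. By Theorem 51.1 in \cite{S} it solves $xp_m(x)=\int_0^xp_m(x-y)k_m(y)dy.$ Setting $r_m(x)=x^{-\beta/m}p_m(x)$ and differentiating, we find
\begin{equation}
\label{Del}
x^{1+\beta/m}\,r_m'(x)\;=\;-\frac1m\int_0^Lp_m(x-y)N'(y)\,dy\;-\;k_m(L-)\,p_m(x-L).
\end{equation}
Thus $r_m$ is non-increasing on $(0,+\infty)$ and constant on $(0,\delta].$ We multiply $p_m$ by a constant so that $r_m=1$ on this interval. Then $p_m^m(x)\le x^\beta$ for all $x>0.$

By (\ref{Del}) we have $r_m'=O(1/m)$ uniformly on $[\delta,L],$ so that $p_m\to1$ boundedly on $(0,L].$ Using (\ref{Del}) again, we get $m\,r_m'(x)/r_m(x)\to-N(x)/x$ boundedly on $[\delta,L].$ Hence $p_m^m\to q$ on $(0,L).$

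For $z\in(L,2L),$ the last term in (\ref{Del}) gives $\limsup p_m(z)\le1-\log(z/L).$ Since $p_m(L)\to 1$ and $p_m$ is unimodal, there is $c<1$ such that $p_m\le c$ on $[z,+\infty)$ for $m$ large. The mean $\int k_m$ of our law tends to $L,$ and Markov's inequality shows that $\int p_m\le3\int_0^{2L}p_m$ for $m$ large. So $\int p_m$ is bounded and
$$\int_z^\infty p_m^m\;\le\;c^{m-1}\int p_m\;\to\;0.$$
We conclude with the bound $p_m^m(x)\le x^\beta,$ letting $z$ decrease to $L.$
\end{proof}

\noindent
{\bf Proof of Proposition \ref{Equiv}.} A Beta variable with parameters $(\lambda/n,1)$ is MSU. The characteristic function of the sum of $n$ independent copies is
$$\Big(1+\frac{\lambda}{n}\int_0^1(e^{{\rm i}zr}-1)\,r^{\lambda/n-1}dr\Big)^n\;\to\;\exp\Big[\lambda\int_0^1(e^{{\rm i}zr}-1)\,\frac{dr}{r}\Big].$$
By the central limit theorem, $\mathcal{C}_d$ also contains the Gaussian laws. Hence it contains every infinitely divisible law whose L\'evy measure is
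$$D\;\mapsto\;\int\nu(dv)\int_0^1\Un_D(rv)\,\frac{dr}{r}$$
with $\nu$ finitely supported, and then with $\nu$ finite and compactly supported. By Theorem 17.5 in \cite{S}, the L\'evy measure of any self-decomposable law has this form for some L\'evy measure $\nu.$ Restricting $\nu$ to $\{1/k\le\vert v\vert\le k\}$ and letting $k\to\infty$ proves the first assertion. In particular (B) implies (A).

Assume (A) and consider $X=\sum_{i\le n}Y_iv_i.$ By Lemma \ref{Red} we may add terms with small vectors, and so suppose that the $v_i$ span $\rl^d.$ We may also suppose that the $Y_i$ are regular. For a regular density $q,$ the function $xq'(x)/q(x)$ decreases from $+\infty$ to $-\infty.$ Replacing it on $(0,\delta)$ by its value at $\delta$ and truncating at $L$ gives a multiple of a function (\ref{Q}), which tends to $q$ in $L^1$ as $\delta\to0$ and $L\to\infty.$ By Lemma \ref{Pow}, we may finally suppose that $Y_i$ has a density proportional to $p_i^m,$ with the same $m$ for all $i,$ where $p_i$ is a continuous and rapidly decreasing self-decomposable density.

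Let $E=\{e\in\rl^n,\ \sum e_iv_i=0\}$ and define $\Delta:\rl^n\to\rl^{n\times m}$ by $(\Delta x)_{ij}=x_i.$ The law with density $\prod_{i,j}p_i(x_{ij})$ is self-decomposable, and so is its image in the quotient space $\rl^{n\times m}/\Delta(E).$ Up to a constant, this image has the continuous density
$$\Psi(x)\;=\;\int_E\,\prod_{i,j}p_i(x_{ij}+e_i)\,de.$$
By (A), it has a centre. A point $a$ is a centre if and only if $(x-a)\cdot\nabla\Psi\le0$ in the sense of distributions, so the set of centres is convex. This set is invariant under the permutations of the index $j.$ Averaging, we find a centre of the form $\Delta b.$ Hence $x\mapsto\Psi(\Delta x)$ does not increase along the half-lines issued from $b.$ But
$$\Psi(\Delta x)\;=\;\int_E\,\prod_ip_i^m(x_i+e_i)\,de$$
is proportional to the density of $X$ at $\sum x_iv_i.$ So $X$ is star unimodal, and (B) follows by translation and Lemma \ref{Red}. \qed

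\subsection{Final remarks}

(a) The MSU class contains the Gamma variables, the Beta variables with second parameter at least one, and the absolute values of symmetric log-concave variables. It is stable under non-zero powers, size-biasing and conditioning on an interval. For instance, $\sum c_i\vert X_i\vert^{r_i}$ is unimodal for all real $c_i,r_i$ if the $X_i$ are independent with symmetric log-concave densities. This includes diagonal quadratic forms of any signature. By Proposition \ref{Equiv}, one may still add an independent self-decomposable variable.\\

(b) Attach independent MSU weights to the edges of a finite rooted tree. The products of the weights along the paths from the root form a gradient vector. Passing to the limit, we see that every convergent perpetuity $\sum_kA_1\cdots A_k$ with independent MSU factors is unimodal, and so is the total mass of a Mandelbrot cascade with independent MSU weights. The special form (\ref{Grad}) matters: convexity of $H$ alone is not enough. Indeed, if $Z$ is Gaussian with unit variance and a large mean, then $(Z,-Z)$ is a limit of non-degenerate Gaussian vectors, whereas the density of $e^Z+e^{-Z}$ is infinite at $2+$ and has another local maximum.\\

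(c) For stable laws of any index $\alpha\in(0,2),$ Yamazato's argument alone gives a weaker conclusion than Part (b) in one configuration. Suppose that the support of the spectral measure consists of the vertices of a simplex having the origin in its interior. Then the density has exactly one critical point.

To see this, write the density as the function $F$ of section 2.3, now with all $\e_i=1$ and with spectrally positive stable densities $q_i.$ For $\theta\ge0,$ the function $e^{-\theta y}q_i(y)$ is a multiple of a self-decomposable density and is therefore unimodal. So $s_i$ is non-increasing up to the mode of $q_i$ and non-positive afterwards. It is also real-analytic and non-constant on $\{q_i>0\}.$ At a critical point of $F$ every $s_i(x_i+t)$ has mean zero under $\tilde p,$ and the sign argument leading to (\ref{Yam}) gives $\partial_i\partial_jF>0$ for $i\neq j.$ Since $\sum\partial_jF$ vanishes identically, the Hessian of $F$ is the quadratic form
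$$u\;\mapsto\;-\sum_{i<j}\partial_i\partial_jF\,(u_i-u_j)^2.$$
Thus all critical points of the density are non-degenerate maxima. The density is positive and vanishes at infinity, so their basins for the gradient flow are disjoint open sets covering $\rl^d.$ By connectedness there is only one.\\

(d) The first case of (B) which the Theorem leaves open is that of four terms in the plane. By Proposition \ref{Equiv}, a counterexample there would produce a self-decomposable law which is not star unimodal. We also do not know whether Part (a) remains true when terms of opposite signs interact.

\end{document}
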